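\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\Orb}{\mathbb O}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Reducibility of Non-Schlesinger Deformations of $n\times n$ Ordinary Differential Equations with Rational Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
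\maketitle

\begin{abstract}
We study isomonodromy deformations of $n\times n$ linear ODEs with rational coefficients which violate the Schlesinger equations. The poles may be of any order, resonant or ramified; their formal types are kept fixed. To each pole we attach an integer $d\ge0$, its defect. If a deformation is non-Schlesinger at a pole, then $d>0$ outside a discrete set of values of the parameter, and a gauge transformation lowers the dimension of the orbit of the polar part by $2d$. Conversely, every pole of defect $d>0$ carries non-Schlesinger deformations containing $d$ arbitrary functions. This extends Kitaev's reducibility theorem for Fuchsian points of $2\times2$ ODEs and solves the classification problem he posed. His question on $3\times3$ ODEs with logarithmic terms is also answered.
\end{abstract}

\section{Introduction}
The Fuchsian ODE
\begin{equation}\label{eq:F}
\frac{d\Psi}{d\lambda}=\sum_j\frac{A_j}{\lambda-a_j}\,\Psi
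\end{equation}
keeps its monodromy under a motion $a_j=a_j(t)$ of the poles if the residues solve the Schlesinger system \cite{S},
\begin{equation}\label{eq:S}
\frac{dA_j}{dt}=\sum_{k\ne j}\frac{\dot a_j-\dot a_k}{a_j-a_k}\,[A_k,A_j],
\end{equation}
that is, if Eq.~(\ref{eq:F}) is compatible with
\begin{equation}\label{eq:T}
\frac{\partial\Psi}{\partial t}=-\sum_j\frac{\dot a_jA_j}{\lambda-a_j}\,\Psi .
\end{equation}
At a resonant pole Eq.~(\ref{eq:T}) may acquire further polar terms without any change of the monodromy. Such deformations are called non-Schlesinger. Kitaev \cite[Proposition 2.1]{K} proved that, for $2\times2$ matrices, a first order pole carrying these terms can be removed by a Schlesinger (rational gauge) transformation. He observed that this fails for larger matrices, treated the $3\times3$ case in part, and asked which $n\times n$ equations with such deformations can be simplified. We answer this question for all $n$ and for poles of all orders.

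The quantity to be simplified is the dimension of the orbit $\Orb$ of the polar part under holomorphic gauge transformations. This is the contribution of the pole to the order of the Schlesinger system. We call a pole {\it reducible} if a meromorphic gauge transformation lowers $\dim\Orb$. Its {\it defect} is $d=\frac12(\dim\Orb-\delta)$, where $\delta$ is the local term of the index of rigidity (see Section \ref{sec:2}). We show that $\delta$ is the least attainable value of $\dim\Orb$, so that reducibility means $d>0$.

Our main result is that reducibility and non-Schlesinger deformations always occur together. In Section \ref{sec:3} we prove that {\it if a deformation with fixed formal types is non-Schlesinger at a pole, then this pole is reducible for all $t$ outside a discrete set}. Under a normalization at infinity, one Schlesinger transformation then turns the deformation into a solution of a Schlesinger system whose order is smaller by $2\sum_j d_j$. In Section \ref{sec:4} we prove the converse: {\it every reducible pole has non-Schlesinger deformations which preserve $\Orb$, and they contain at least $d$ and at most $2d$ arbitrary functions}. Section \ref{sec:5} contains examples.

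For Fuchsian equations, Bolibruch \cite{B} found the general form of the extra terms, and Poberezhnyi \cite{P} treated the Levelt filtrations as deformation parameters; see also the review \cite{G}. Dubrovin and Mazzocco \cite{DM} reduced the Schlesinger system when a local monodromy matrix is scalar, which is the case $\delta=0$ below. Bibilo \cite{Bi} extended Bolibruch's description to irregular points. Bertola and Mo \cite{BM} constructed deformations of resonant irregular points under a genericity condition. Frenkel and Zhu \cite{FZ} showed that the gauge transformations which do not raise the order of a pole depend, modulo holomorphic ones, on finitely many parameters. Conditions for the existence of non-Schlesinger deformations are listed as an open problem in \cite{BF}. At first order poles our statements are also accessible through Levelt's theory (Remark \ref{rem:fuchs}). At higher order poles they are, to our knowledge, new.

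\section{Non-Schlesinger Isomonodromy Deformations of $n\times n$ Matrix ODEs}\label{sec:2}
Consider the equation
\begin{equation}\label{eq:A}
\frac{d\Psi}{d\lambda}=A(\lambda)\Psi
\end{equation}
with a rational $n\times n$ matrix $A$. We count $\infty$ among its singular points $a_j$ and keep it fixed. Near a singular point $a$ we use the variable $z=\lambda-a$. For $a=\infty$ we take $z=1/\lambda$, rewrite the equation in $z$, and put $\dot a=0$. Primes denote derivatives in $z$, and dots derivatives in $t$. A gauge transformation $\Psi\to g\Psi$ replaces $A$ by
$$
g[A]=gAg^{-1}+g'g^{-1}.
$$

An isomonodromy deformation of Eq.~(\ref{eq:A}) is a family $A(\lambda,t)$, holomorphic for $t$ in a disc about $0$, with distinct poles $a_j(t)$ of bounded orders, which has a fundamental solution satisfying
\begin{equation}\label{eq:U}
\frac{\partial\Psi}{\partial t}=U(\lambda,t)\Psi .
\end{equation}
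Here $U$ is rational in $\lambda$ and has no poles other than the $a_j(t)$. The matrix
$$
g(z,t)=\Psi(a(t)+z,t)\,\Psi(a(0)+z,0)^{-1}
$$
is single-valued for small $z\ne0$. It transforms the initial equation into the deformed one, and
\begin{equation}\label{eq:g}
\dot g=(U+\dot aA)\,g,\qquad g(z,0)=I .
\end{equation}

\noindent{\bf Definition}. The deformation is {\it Schlesinger at $a$} if $U+\dot aA$ is holomorphic at $z=0$, and {\it non-Schlesinger at $a$} otherwise. It has {\it fixed formal types} if at every singular point $g$ has at most a pole, of order bounded in $t$.

\medskip
If the deformation is Schlesinger at all points, then, up to a $\lambda$-independent gauge, $U$ is given by Eq.~(\ref{eq:T}) with $A_j/(\lambda-a_j)$ replaced by the whole polar part of $A$ at $a_j$.

From now on all deformations have fixed formal types. The condition on $g$ is automatic at a first order pole, where the solutions have power growth, and at any point where the deformation is Schlesinger. Thus all deformations of Fuchsian equations and all weak non-Schlesinger deformations of \cite{K} are included. Variations of the exponential factors, as in \cite{JMU}, are excluded. They produce poles of $U$ even at generic irregular points, where no reduction is possible.

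Put $K=\C((z))$ and $\cO=\C[[z]]$. A {\it lattice} is an $\cO$-module $L=g^{-1}\cO^n$ with $g\in GL_n(K)$; here $g$ can be chosen to be a Laurent polynomial. The lattice determines $g[A]$ up to the action of $GL_n(\cO)$. A deformation defines lattices $L(t)=g(z,t)^{-1}\cO^n$. The order of $\det g$ at $z=0$ is a winding number and hence is zero. So, by Eq.~(\ref{eq:g}), the deformation is Schlesinger at $a$ exactly when $L(t)$ is constant.

The lattices can be prescribed freely, by the gluing argument of \cite{M3}. Suppose that we are given holomorphic functions $a_j(t)$ and matrices $g_j(z,t)$, holomorphic and invertible in a punctured disc, with poles of bounded order and with $g_j(z,0)=I$. On a small circle about $a_j(0)$ the matrix
$$
F_j=g_j(\lambda-a_j(t),t)\,\Psi(\lambda-a_j(t)+a_j(0))\,\Psi(\lambda)^{-1}
$$
is single-valued and equals $I$ at $t=0$ (at $\infty$ there is no shift). For small $t$ there is therefore a factorization $F_j=Y_j^{-1}Y$, holomorphic in $t$ and trivial at $t=0$. Here $Y_j$ is holomorphic and invertible inside the $j$-th circle, and $Y$ is so outside all the circles. The function $Y\Psi$ continues into the $j$-th disc as $Y_jg_j\Psi(\lambda-a_j(t)+a_j(0))$, so its logarithmic derivatives in $\lambda$ and $t$ are rational. We obtain
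\begin{proposition}\label{prop:glue}
For any such $a_j(t)$ and $g_j(z,t)$ there is, for small $t$, a deformation of Eq.~{\rm(\ref{eq:A})} with the lattices $g_j^{-1}\cO^n$. Near $a_j$ the deformed equation is holomorphically equivalent to $g_j[A]$. The choice $g_j=I$ gives the Schlesinger deformation.
\end{proposition}

We now fix one singular point. Put $\g=\Mat_n(K)$, $\g_+=\Mat_n(\cO)$ and
$$
\nabla\xi=\xi'-[A,\xi],\qquad H=\ker\nabla\subset\g,\qquad W=\{\xi\in\g:\ \nabla\xi\in\g_+\}.
$$
Let $\Orb$ be the orbit of the polar part $A\bmod\g_+$ under conjugation by $GL_n(\cO)$. Its tangent space is $(\nabla\g_++\g_+)/\g_+$, so that $\dim\Orb=\dim\g_+/(W\cap\g_+)$. Let $e^{q_1},\dots,e^{q_n}$ be the exponential factors of a formal fundamental solution, and let $\Irr$ be the sum over all $i,j$ of the degrees of $q_i-q_j$ in $1/z$ (zero terms count as $0$).

\medskip
\noindent{\bf Definition}. The {\it defect} of the pole is
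\begin{equation}\label{eq:d}
d=\tfrac12(\dim\Orb-\delta),\qquad\text{where}\quad\delta=\Irr+n^2-\dim H .
\end{equation}
For $L=g^{-1}\cO^n$ we write $d(L)$ for the defect of $g[A]$.

\medskip
The number $\delta$ is invariant under $GL_n(K)$, and hence is constant along a deformation. The index of rigidity of Eq.~(\ref{eq:A}) equals $2n^2-\sum_j\delta_j$, see \cite{BE}. We use Malgrange's index theorem \cite{M1}: if $m\ge1$ and $z^mA\in\g_+$, then for every $k$ the map $\nabla:z^k\g_+\to z^{k-m}\g_+$ has finite-dimensional kernel and cokernel, and its index is $\Irr-(m-1)n^2$.

Introduce the forms
$$
\langle\xi,\eta\rangle=\res\tr(\xi\eta),\qquad\omega(\xi,\eta)=\langle\xi,\nabla\eta\rangle .
$$
Since $\nabla$ is a derivation and $\res\tr\nabla\xi=0$, the form $\omega$ is skew-symmetric and
\begin{equation}\label{eq:cyc}
\omega(\xi\eta,\zeta)+\omega(\eta\zeta,\xi)+\omega(\zeta\xi,\eta)=0 .
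\end{equation}
Call a subspace $V\subset\g$ {\it admissible} if $z^k\g_+\subset V\subset z^{-k}\g_+$ for some $k$. Denote by $V^0$ and $V^\perp$ its annihilators with respect to $\langle\,,\rangle$ and $\omega$. Then $V^{00}=V$ and $\g_+^0=\g_+$. The space $\nabla(z^k\g_+)$ is closed, being a continuous image of a linearly compact space, and has finite codimension in $z^{k-m}\g_+$. Hence $\nabla V$ is admissible together with $V$, and
\begin{equation}\label{eq:perp}
V^\perp=(\nabla V)^0=\nabla^{-1}(V^0),\qquad V^{\perp\perp}=V+H .
\end{equation}
In particular, $W=\g_+^\perp$. Consider the space of polar parts of elements of $W$,
$$
T=W/(W\cap\g_+),
$$
and put $\kappa=\dim H/(H\cap\g_+)$. Write $[V:V_1]=\dim V/(V\cap V_1)-\dim V_1/(V\cap V_1)$. Passing to annihilators and applying the index theorem, we find
$$
\dim T-\dim\Orb=[W:\g_+]=[\g_+:\nabla\g_+]=\dim(H\cap\g_+)-\Irr-n^2 .
$$
Thus $\dim T+\kappa=2d$. The form $\omega$ descends to $T$. Since $W^\perp=\g_++H$, its kernel in $T$ is the image of $H$, of dimension $\kappa$. Therefore $\dim T-\kappa$ is even and non-negative, and a maximal isotropic subspace of $T$ has dimension $\frac12(\dim T+\kappa)=d$. Finally, $T=0$ means that $W\subset\g_+$, or, equivalently, $\g_+\subset\nabla\g_+$. Conjugation by $g$ carries these statements to any lattice, with $\End L=g^{-1}\g_+g$ in place of $\g_+$. This proves
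\begin{proposition}\label{prop:defect}
The defect is a non-negative integer. It equals the dimension of the maximal isotropic subspaces of $T$, and $d\le\dim T\le2d$. For a lattice $L$ the following conditions are equivalent:
$$
d(L)=0;\qquad\nabla^{-1}(\End L)\subset\End L;\qquad\End L\subset\nabla(\End L).
$$
\end{proposition}
\begin{remark}
Thus $d>0$ if and only if the linear problem ``$\nabla\xi$ is holomorphic'' has a solution $\xi$ with a pole. If $A$ has a first order pole with residue $A_t$ and $\xi=\Lambda/z+O(1)$, its leading equation is $[\Lambda,A_t]=\Lambda$, the equation from which the analysis in {\rm\cite{K}} starts.
\end{remark}

\section{Reducibility of Non-Schlesinger Deformations}\label{sec:3}
We first find one lattice of zero defect. Write $K_\ell=\C((u))$ and $\cO_\ell=\C[[u]]$, where $u^\ell=z$. By the Levelt--Turrittin theorem \cite[Chapter 3]{PS}, for some $\ell$ there is a basis of $K_\ell^n$ in which $A=Q'+\Gamma/z$. Here $Q$ is a diagonal polynomial in $1/u$ without constant term, $\Gamma$ is constant and commutes with $Q$, and the eigenvalues of $\ell\Gamma$ have real parts in $[0,1)$. The $\cO_\ell$-span $\mathcal L$ of this basis does not depend on its choice, so it is invariant under the Galois group of $K_\ell/K$. It is the canonical lattice of Deligne and Malgrange \cite{M2}. Put $\hat L=\mathcal L\cap K^n$; then $\g\cap\End\mathcal L\subset\End\hat L$.

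Let $\xi\in\g$ and $\nabla\xi\in\End\hat L$. Then $\nabla\xi$ annihilates $\g\cap\End\mathcal L$. Averaging over the Galois group, we see that $\nabla\xi\,dz$ has zero residue pairing with all of $\End\mathcal L$, that is, $z\nabla\xi\in u\End\mathcal L$. On a block corresponding to two different entries of $Q$, the operator $z\nabla$ lowers the order in $u$ of every non-zero element. On a block corresponding to equal entries, it acts on the coefficient of $u^k$ as $k/\ell-\ad\Gamma$, which is invertible for $k\ne0$. Hence $\xi\in\g\cap\End\mathcal L$, and $d(\hat L)=0$.

If $z^mA\in\g_+$ with $m\ge1$, then the entries of $Q$ have degree at most $m-1$ in $1/z$. So $z^m(d/dz-A)$ preserves $\mathcal L$ and $\hat L$. We have proved
\begin{proposition}\label{prop:min}
The minimum of $\dim\Orb$ over all meromorphic gauge transformations equals $\delta$, and it is attained without raising the order of the pole. A pole is reducible if and only if $d>0$. Its polar part can be made scalar if and only if $\delta=0$.
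\end{proposition}

Next we show that lattices of zero defect cannot move. The statement resembles the unicity of types for $p$-adic $GL_n$ \cite{Pa}, which suggested the first step below.

Fix a decomposition of $(K^n,\,d/dz-A)$ into indecomposable summands, and let $d(L)=0$. Then $H\subset\End L$. The projections onto the summands belong to $H$, so $L$ is the direct sum of its intersections with them. These intersections again satisfy the second condition of Proposition \ref{prop:defect}. It is therefore enough to study one summand. By the Levelt--Turrittin theorem it has the form $K_\ell\otimes\C^k$, with the operator
\begin{equation}\label{eq:ind}
\frac{d}{dz}-f'-\frac{\alpha+N}{z},\qquad N=\sum_{p=1}^{k-1}E_{p,p+1},\quad\alpha\in\C .
\end{equation}
Here $E_{pq}$ are the matrix units, and $f\in u^{-1}\C[u^{-1}]$ satisfies $f(\zeta u)\ne f(u)$ for all $\ell$-th roots of unity $\zeta\ne1$. Until Proposition \ref{prop:rigid}, $\g$ denotes the algebra of $K$-linear operators on this summand.

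Give the vector $u^ie_p$ the degree $i$. This defines a degree for operators; $\ord\xi$ is the lowest degree occurring in $\xi$, and $\xi_j$ is the component of degree $j$. Let $\sigma_\zeta$ be the substitution $u\to\zeta u$, and let $\pi_r=\ell^{-1}\sum_\zeta\zeta^{-r}\sigma_\zeta$ be the projection onto the powers $u^i$ with $i\equiv r\pmod\ell$. Every element of $\g$ is a series in the {\it monomials} $u^j\pi_rE_{pq}$. We have
$$
\g=\g_{\rm reg}\oplus\g_{\rm irr},\qquad\g_{\rm reg}=K_\ell\otimes\Mat_k,\qquad\g_{\rm irr}=\bigoplus_{\zeta\ne1}K_\ell\,\sigma_\zeta\otimes\Mat_k .
$$
The projection $\pr$ onto $\g_{\rm reg}$ satisfies $\pr\pi_r=1/\ell$. For $X\in\Mat_k$,
$$
\ell z\nabla(u^j\sigma_\zeta X)=u^j\sigma_\zeta\,(j-\ell\ad N)X-u\frac{d}{du}\bigl(f(u)-f(\zeta u)\bigr)\,u^j\sigma_\zeta X .
$$
Hence $z\nabla$ is bijective on $\g_{\rm irr}$. Its inverse there raises the order by at least one and preserves strictly upper triangular matrices. On $\g_{\rm reg}$ it preserves the degree and is invertible in every non-zero degree.

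Let $\ord\eta\ge j-\ell$. It follows that for $j>0$ the equation $\nabla w=\eta$ has a solution with $\ord w\ge j$, and for $j<0$ every solution has $\ord w\ge j$. In both cases
\begin{equation}\label{eq:lead}
w_j=\ell\,(j-\ell\ad N)^{-1}\,z\pr\eta_{j-\ell}.
\end{equation}

Let $L_0$ be the lattice spanned by the lowest terms of the vectors of $L$. Lifting a homogeneous basis of $L_0$ to $L$, we get
$$
L=gL_0,\qquad\ord(g-I)\ge1 .
$$
Since $N\in H$, it preserves $L$ and $L_0$. The only invariant subspaces of $N$ are the spans of $e_1,\dots,e_p$. So $L_0$ is spanned by the vectors $u^ie_p$, $i\in\Delta_p$, for some sets $\Delta_1\supset\dots\supset\Delta_k$ with $\Delta_p+\ell\subset\Delta_p$. Consequently an operator belongs to $\End L_0$ if and only if all its monomials do.

\medskip
{\it Step 1: each $\Delta_p$ is a half-line.} Suppose that $i\in\Delta_p$ and $i+1\notin\Delta_p$. Then all elements of $\Delta_p$ congruent to $i+1$ are at least $i+1+\ell$, so the monomial $\eta^0=u^{-1-\ell}\pi_{i+1}E_{pp}$ preserves $L_0$. By Proposition \ref{prop:defect}, $g\eta^0g^{-1}=\nabla w$ for some $w\in\End L$. By Eq.~(\ref{eq:lead}), $\ord w=-1$, and $w_{-1}$ is the sum of $-u^{-1}E_{pp}$ and a strictly upper triangular matrix. Hence $\ord w^s=-s$ for all $s\ge1$. This is impossible, because the orders of the elements of $\End L$ are bounded below. Thus $\Delta_p=\{i:\ i\ge b_p\}$ with $b_1\le\dots\le b_k$.

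\medskip
{\it Step 2: $L=L_0$.} Suppose not. Let $x$ be the lowest term of $g-I$. If $\tilde x$ is the sum of its monomials lying in $\End L_0$, we may replace $g$ by $g(I-\tilde x)$. All operators of sufficiently high order lie in $\End L_0$. So after finitely many such replacements $x$ is non-zero, of some degree $j\ge1$, and none of its monomials lies in $\End L_0$. In particular, $b_p>b_q$ whenever the entry $x_{pq}$ is non-zero.

Put $\Theta=\diag(b_1,\dots,b_k)$ and
$$
\eta^0=-\frac{\ell}{z}\sum_{p=1}^{k-1}(b_{p+1}-b_p)\,\pi_{b_{p+1}-1}E_{p,p+1}.
$$
Then $\pr\eta^0=-[N,\Theta]/z=\nabla\Theta$. Also $\eta^0\in\End L_0$: the $p$-th term takes $u^ie_{p+1}\in L_0$ either to zero or to a vector of degree at least $b_{p+1}-1\ge b_p$.

We solve $\nabla w=g\eta^0g^{-1}$ in the form $w=\Theta+w^{(1)}+w^{(2)}$, where
$$
\nabla w^{(1)}=\eta^0-\nabla\Theta\in\g_{\rm irr},\qquad\nabla w^{(2)}=g\eta^0g^{-1}-\eta^0 .
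$$
We can take $w^{(1)}$ strictly upper triangular and of positive order, so that $\Theta+w^{(1)}\in\End L_0$. By Eq.~(\ref{eq:lead}) we can take $\ord w^{(2)}\ge j$, with the component of degree $j$ equal to
$$
y=\ell\,(j-\ell\ad N)^{-1}z\pr\,[x,\eta^0].
$$
Since $d(L)=0$, we have $w\in\End L$, that is, $g^{-1}wg\in\End L_0$. The component of $g^{-1}wg$ of degree $j$ is $w^{(1)}_j+y+[\Theta,x]$. Therefore
$$
y+[\Theta,x]\in\End L_0 .
$$
Choose a non-zero entry $x_{pq}$ with the largest $p-q$. As $\eta^0$ and $N$ are strictly upper triangular, $y_{pq}=0$. Hence $(b_p-b_q)x_{pq}E_{pq}\in\End L_0$, contrary to the choice of $x$. We have proved
\begin{proposition}\label{prop:rigid}
Every lattice of zero defect is a direct sum, over the fixed indecomposable summands {\rm(\ref{eq:ind})}, of lattices of the form
$$
u^{b_1}\cO_\ell\,e_1\oplus\dots\oplus u^{b_k}\cO_\ell\,e_k,\qquad b_1\le\dots\le b_k .
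$$
In particular, there are only countably many lattices of zero defect.
\end{proposition}

Consider now any deformation. The number $\dim\Orb(t)$ is the rank of a matrix holomorphic in $t$, and it is never smaller than the constant $\delta$. So $d(t)$ vanishes either on a discrete set or identically. In the second case $L(t)$ takes countably many values, and some value $L(t_0)$ is taken on an uncountable set. On this set the polar part of $g(z,t)g(z,t_0)^{-1}$ vanishes. Its coefficients are holomorphic in $t$, so it vanishes identically and $L(t)$ is constant. This gives our main statement.
\begin{proposition}\label{prop:main}
Let a deformation of Eq.~{\rm(\ref{eq:A})} with fixed formal types be non-Schlesinger at a singular point, of any order and any formal type. Then $d(t)>0$ at this point, that is, the pole is reducible, for all $t$ outside a discrete set.
\end{proposition}

To carry out the reduction by a rational transformation, suppose that $\infty$ is a first order pole whose monodromy matrix has distinct eigenvalues. For $n=2$ this is the normalization of \cite{K} with $\theta_\infty\notin\mathbb Z$. Near $\infty$ there is then a holomorphic frame $v_1,\dots,v_n$ in which the equation is diagonal. Following Plemelj's classical idea, we adjust the exponents at this point.

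Let $E$ be the vector bundle on $\mathbb{CP}^1$ defined by the lattices $\hat L_j$ at the finite poles and by $\bigoplus_iz^{-k_i}\cO v_i$ at $\infty$. For large $k_i$ we have $H^1(E(-1))=0$. If $E(-1)$ has a non-zero section, multiply it by a power of $\lambda$ to make it non-zero at $\infty$, and choose $i$ such that its $i$-th component there is non-zero. Lowering $k_i$ by one lowers both $\dim H^0(E(-1))$ and the Euler characteristic by one, so $H^1(E(-1))$ remains zero. After finitely many steps $E(-1)$ has no cohomology, and $E$ is trivial.

A global frame of $E$ gives a transformation $\Psi=R_0(\lambda)\Phi$ to an equation $d\Phi/d\lambda=\hat A\Phi$ with the same singular points and zero defects. Let $\Phi(\lambda,t)$ be its Schlesinger deformation along the given $a_j(t)$, and let $\hat U$ and $\hat g_j$ be the corresponding matrices from Eqs.~(\ref{eq:U}) and (\ref{eq:g}). As in Bolibruch's argument reported in \cite{K}, the matrix $R=\Psi\Phi^{-1}$ is single-valued. Near $a_j$ it equals $g_jR_0\hat g_j^{-1}$, so it is rational. Hence we have
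\begin{proposition}\label{prop:global}
Let $\infty$ be a first order pole whose monodromy matrix has distinct eigenvalues. For small $t$, every deformation of Eq.~{\rm(\ref{eq:A})} is carried by a Schlesinger transformation $\Psi=R(\lambda,t)\Phi$ into the Schlesinger deformation of an equation without reducible poles. No new singular points appear, and no order of a pole is raised. The dimension of the phase space $\prod_j\Orb_j$ falls by $2\sum_jd_j$.
\end{proposition}
\begin{remark}
Up to a $\lambda$-independent left factor, $R$ is determined by the linear conditions that all $R\hat g_jR_0^{-1}g_j^{-1}$ be holomorphic. They involve only the lattices $L_j(t)$ and finitely many Taylor coefficients of the $\hat g_j$. These coefficients satisfy the linear ODEs obtained by expanding $\partial_t\hat g_j=(\hat U+\dot a_j\hat A)\hat g_j$ in $z$. So the original deformation is recovered from the smaller Schlesinger system by linear equations alone. This extends the reduction of {\rm\cite{DM}} from scalar monodromy matrices to all reducible poles.

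If there is no pole of the kind required in Proposition~{\rm\ref{prop:global}}, one can place an ordinary point at $\infty$. The same proof reduces all the given poles, at the cost of an apparent first order pole at $\infty$.
\end{remark}

\section{Existence of Non-Schlesinger Deformations of Reducible ODEs}\label{sec:4}
A non-zero element of $T$ is only an infinitesimal deformation. To integrate such deformations we use subalgebras on which $\omega$ vanishes.

Let $\fa$ be a finite-dimensional associative complex algebra with unit, and let $\omega$ be a skew-symmetric form on $\fa$ satisfying Eq.~(\ref{eq:cyc}). Note that $\omega(1,\cdot)=0$. A {\it polarization} is a subalgebra which coincides with its $\omega$-orthogonal complement in $\fa$. We construct one by induction on $\dim\fa$, adapting the usual arguments for solvable Lie algebras \cite[\S1.12]{Dx} and for $gl_n$ \cite{OW}. We may assume that $\omega\ne0$.

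Suppose that an isotropic subspace $\fj$ is such that $\fj^\perp$ is a proper subalgebra. A polarization $\fp$ of $\fj^\perp$ contains $\fj$, so $\fp^\perp\subset\fj^\perp$. Hence $\fp$ is a polarization of $\fa$. It remains to find such a $\fj$, or else to pass to a quotient.

If the radical of $\fa$ is non-zero, take for $\fj$ a minimal two-sided ideal contained in it. Then $\fj^2=0$, and $\fj\cong\Hom(V,V_1)$ for some simple $\fa$-modules $V$ and $V_1$. For $x,y\in\fj$ and $c\in\fa$, Eq.~(\ref{eq:cyc}) gives
$$
\omega(cx,y)=\omega(x,yc),\qquad\omega(xc,y)=\omega(x,cy).
$$
By Schur's lemma such a form on $\fj$ is zero if $V\not\cong V_1$, and is a multiple of $\tr(xy)$ if $V\cong V_1$. Being skew-symmetric, it is zero in both cases. Since $\fj$ is an ideal, Eq.~(\ref{eq:cyc}) also shows that $\fj^\perp$ is a subalgebra. If it is proper, we are done. Otherwise $\omega$ descends to $\fa/\fj$, and we take the preimage of a polarization of this quotient.

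If $\fa$ is semisimple, Eq.~(\ref{eq:cyc}) says that $\omega$ is given by a derivation, which must be inner. So $\omega(b,c)=\tr(x[b,c])$ for some $x\in\fa$. On some simple factor $\End V$ the element $x$ is not scalar. Let $V_1=\ker(x-\alpha)\subset V$ be one of its eigenspaces, and put $\fj=\Hom(V,V_1)$. For $b\in\fj$ we have $\omega(b,c)=-\tr(b(x-\alpha)c)$. Hence $\fj^\perp=\{c:\ cV_1\subset V_1\}$, a proper subalgebra containing $\fj$. This proves
\begin{proposition}\label{prop:pol}
Every skew-symmetric form satisfying Eq.~{\rm(\ref{eq:cyc})} on a finite-dimensional associative complex algebra with unit has a polarization.
\end{proposition}

We return to the notation of Section \ref{sec:2}. For any lattice $L$ and large $k$, the form $\omega$ descends to $\End L/z^k\End L$. Apply Proposition \ref{prop:pol} to the lattices $\cO^n$ and $\hat L$. We get admissible subalgebras $\fq\subset\g_+$ and $\fp\subset\End\hat L$ with
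\begin{equation}\label{eq:pq}
\fq^\perp\cap\g_+=\fq,\qquad\fp^\perp=\fp .
\end{equation}
The second equality holds in all of $\g$. Indeed, $d(\hat L)=0$ implies that $(\End\hat L)^\perp$ lies in $\End\hat L$, hence in $\fp$, and so $\fp^\perp\subset\End\hat L+H=\End\hat L$. Taking annihilators in Eq.~(\ref{eq:pq}), we obtain
\begin{equation}\label{eq:onto}
\nabla\fq+\g_+=\fq^0,\qquad\nabla\fp=\fp^0 .
\end{equation}
If $g$ is an invertible element of $\fp$ and $c\in\fp$, then
$$
\langle g[A]-A,\,c\rangle=\langle(\nabla g)g^{-1},c\rangle=\omega(g^{-1}c,g)=0 .
$$
Thus $g[A]\in A+\fp^0$. In the same way, $g[A]\in A+\fq^0$ for invertible elements of $\fq$. By Eq.~(\ref{eq:onto}) and the implicit function theorem, {\it all points of the finite-dimensional affine space $(A+\fq^0)/\g_+$ close to the polar part of $A$ belong to $\Orb$}.

Choose $k$ such that $z^k\g_+\subset\fp\cap\fq$. Let $\fp_1\subset\fp$ be the finite-dimensional space of Laurent polynomials containing only powers of $z$ below $k$, so that $\fp=\fp_1\oplus z^k\g_+$. For small $\xi\in\fp_1$ the matrix $g=I+\xi$ is invertible in $\fp$. Consider the holomorphic map
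$$
\xi\longmapsto g[A]-A\ \in\ \fp^0/(\fp^0\cap\fq^0).
$$
Its differential at $0$ is $\nabla$. It is onto, by Eq.~(\ref{eq:onto}) and because $\nabla(z^k\g_+)\subset\fp^0\cap\fq^0$. So the zero set of this map is a manifold $S$ near $0$, with the tangent space $\fp_1\cap\fq^\perp$. For small $\xi\in S$ we have $g[A]\in A+\fq^0$, so the polar part of $g[A]$ lies in $\Orb$.

It remains to count the lattices $g^{-1}\cO^n$ so obtained. The differential of the map $\xi\mapsto g^{-1}\cO^n$ at $0$ takes a tangent vector, up to sign, to its polar part. By Eqs.~(\ref{eq:perp}) and (\ref{eq:onto}), $\fq^\perp=\fq+W$. Hence passing to polar parts identifies $\fq^\perp/\fq$, with its form $\omega$, with $T$. The image of the differential is the image of $\fp\cap\fq^\perp$ in $T$. Since $H\subset\fp$, we have
$$
(\fp\cap\fq^\perp)^\perp\cap\fq^\perp=(\fp+\fq)^{\perp\perp}\cap\fq^\perp=(\fp+\fq)\cap\fq^\perp=(\fp\cap\fq^\perp)+\fq .
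$$
So this image is a maximal isotropic subspace of $T$, and its dimension is $d$ by Proposition \ref{prop:defect}. Thus $S$ contains a $d$-dimensional submanifold $g(z,s)$, $s\in\C^d$, on which the map to lattices is an immersion. The determinant of $g$ is a polynomial in $z$ close to $1$. We may therefore use $g(z,s(t))$ in Proposition \ref{prop:glue}, for any holomorphic $s(t)$ with $s(0)=0$.

In the opposite direction, let $g(z,s)$ be any family for which the polar part of $g[A]$ stays in $\Orb$. Put $\xi=(\partial g/\partial s_i)g^{-1}$, and form $\nabla$, $W$ and $T$ for the equation $g[A]$. Then $\nabla\xi=\partial g[A]/\partial s_i\in\nabla\g_++\g_+$, so the polar part of $\xi$ lies in $T$. The defect is constant along the family, and so the differential of the map to lattices has rank at most $2d$ everywhere. We have proved
\begin{proposition}\label{prop:exist}
A pole of Eq.~{\rm(\ref{eq:A})} admits a non-Schlesinger deformation preserving the orbit of its polar part if and only if it is reducible. If its defect is $d$, there is a family of such deformations containing $d$ independent arbitrary functions of $t$, and there is none containing more than $2d$. These functions can be chosen independently at different poles and for any motion $a_j(t)$.
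\end{proposition}
If the monodromy of Eq.~(\ref{eq:A}) is irreducible, different lattices give equations which are not conjugate by a constant matrix. Indeed, if they were conjugate, their solutions with the same monodromy matrices would differ on the right by a matrix commuting with the monodromy, hence by a scalar.
\begin{remark}\label{rem:fuchs}
At a first order pole with residue $A_a$ and monodromy matrix $M$, Eq.~{\rm(\ref{eq:d})} reads
\begin{equation}\label{eq:fuchs}
2d=\dim Z(M)-\dim Z(A_a),
\end{equation}
where $Z$ denotes the centralizer. Here the number of arbitrary functions is exactly $d$. Indeed, by {\rm\cite{Le}} the lattices giving a first order pole correspond to $M$-invariant filtrations. Fixing $\Orb$ fixes the type of the filtration and the conjugacy class of $M$ on the graded space, whose centralizer in the Levi subgroup has dimension $\dim Z(A_a)$. By {\rm\cite[Proposition 1.2(b)]{Lu}}, such filtrations form a variety of dimension at most half the difference of the dimensions of the two centralizers.
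\end{remark}

\section{Some Examples for $2\times2$ and $3\times3$ Matrix ODEs}\label{sec:5}
Let $n=2$, and let $m$ be the order of the pole of the traceless part of $A$. A non-scalar $2\times2$ matrix has a cyclic vector, so $\dim\Orb=2m$. By Proposition \ref{prop:min}, $d=m-\hat m$, where $\hat m$ is the least order attainable by meromorphic gauge transformations. Thus any non-Schlesinger deformation allows one to lower the order of the pole for generic $t$, and conversely. For $m=1$ we recover the removal of the pole proved in \cite{K}.

Let $n=3$, and consider the five types of residue listed in \cite[Section 3]{K}. Up to a scalar, the residue has the eigenvalues $1,0,-1$ in case 1. It has a double eigenvalue differing by $\pm1$ from the simple one in the other cases; it is diagonalizable in cases 2 and 4, and is not in cases 3 and 5. The monodromy matrix has a single eigenvalue $\mu$. Put $\rho=\operatorname{rank}(M-\mu I)$. Eq.~(\ref{eq:fuchs}) gives the following defects, a dash marking an impossible combination:
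$$
\begin{array}{l|c|ccc}
&\dim\Orb&\rho=0\ (\delta=0)&\rho=1\ (\delta=4)&\rho=2\ (\delta=6)\\ \hline
\text{case 1}&6&3&1&0\\
\text{cases 2, 4}&4&2&0&-\\
\text{cases 3, 5}&6&-&1&0
\end{array}
$$
So non-Schlesinger deformations with logarithmic terms exist exactly in cases 1, 3 and 5 with $\rho=1$. The pole then cannot be removed, but it can be reduced to one whose residue is a scalar plus a matrix of rank one.

In \cite[Remark 3.1]{K} it is asked whether, in case 1, logarithms can occur when $U$ has only a simple pole. They can. The equation with
$$
A=\frac{\diag(1,0,-1)}{z}+E_{23}
$$
has the solution $z^{\diag(1,0,-1)}z^{E_{23}}$, and $\nabla(E_{21}/z)=0$. Any rational equation whose coefficient differs from this one by $O(z^2)$ is holomorphically equivalent to it near $z=0$. Apply Proposition \ref{prop:glue} with $a(t)=a(0)+t$ and $g=I+s(t)E_{21}/z$. Then $U+\dot aA$ has a simple pole, with residue conjugate to $\dot sE_{21}$, and the logarithm is present for all $t$.

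The exceptional set in Proposition \ref{prop:main} cannot be omitted. For
$$
A=\frac{\diag(1,1,0)}{z}+E_{13},\qquad g=I+\frac{tE_{32}}{z},
$$
one finds $g[A]=A-tE_{12}/z$. Here $\delta=4$, so $d(0)=0$ and $d(t)=1$ for $t\ne0$.

Our last example is a ramified pole which is reducible although its order cannot be lowered:
$$
A=\frac{E_{12}+E_{23}}{z^2}+E_{31}.
$$
The $q_i$ are three different multiples of $z^{-1/3}$. Hence $\Irr=2$, $\dim H=1$ and $\delta=10$. The leading coefficient has a cyclic vector, so $\dim\Orb=12$ and $d=1$. A non-Schlesinger deformation is given by
$$
g=I+\frac{s(t)E_{13}}{z},\qquad g[A]=A-\frac{(s+s^2)E_{13}}{z^2}+\frac{s\,(E_{11}-E_{33})}{z}.
$$
It preserves $\Orb$, because modulo $z^2$ the matrix $z^2g[A]$ has a cyclic vector and the characteristic polynomial $x^3$. The transformation $\diag(z,1,1)$ reduces $A$ to
$$
\frac{E_{23}}{z^2}+\frac{E_{11}+E_{12}+E_{31}}{z},
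$$
whose orbit has dimension $10$.

For poles of higher order we have not determined the exact number of arbitrary functions within the bounds $d$ and $2d$ of Proposition \ref{prop:exist}. It would be useful to know for which orbits it equals $d$.

\end{document}
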